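\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}

\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf The foliated Liouville problem in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact foliated manifold with Riemannian leaves has the Liouville property if every continuous leafwise harmonic function is leafwise constant. We show that for $\R$-covered foliations the property is governed by the transverse modulus of continuity $\omega$ of the metric. It always holds when $\int_0^1 dr/\omega(r)=\infty$, in particular for Lipschitz metrics. For every other modulus it fails on an ergodic $C^\infty$ foliated circle bundle over any compact hyperbolic surface. This lowers the codimension of the example of Feres and Zeghib from two to one and answers a question of Fenley, Feres and Parwani. We also prove that a transversely analytic foliation of codimension one with at most one exceptional minimal set has the property for every metric, and we give an ergodic counterexample of codimension two that is analytic everywhere.
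\end{abstract}

\section{Introduction}
Let $\F$ be a foliation of a compact manifold $M$ and $g$ a Riemannian metric on its leaves, continuous on $M$ together with its leafwise derivatives. A {\em leafwise harmonic} function is a continuous function on $M$ whose restriction to each leaf is harmonic. Following Feres and Zeghib \cite{FZ}, we say that $(M,\F,g)$ has the {\em Liouville property}, or is {\em harmonically simple}, if all such functions are constant on leaves.

The main example of \cite{FZ} (Theorem 4.1 there) is an ergodic foliated $S^2$-bundle over a compact hyperbolic surface for which the property fails. It has codimension two and is real analytic away from two compact leaves. That paper left codimension one open, although the holomorphic analogue of the property always holds there \cite{FZ0}.

Deroin and Kleptsyn \cite{DK} then treated $C^1$ foliations of codimension one with no transverse invariant measure, and so with no compact leaf. These have a nonconstant leafwise harmonic function exactly when they have more than one minimal set, and this does occur. Their examples are not $\R$-covered; in particular they are not foliated bundles. Fenley, Feres and Parwani \cite{FFP} asked whether all $\R$-covered foliations have the Liouville property. They proved it when there is no compact leaf, and for foliated circle and interval bundles whose metric is pulled back from a negatively curved base. Matsumoto \cite{Mat} removed the curvature assumption. When compact leaves are present, both proofs require a transverse foliation that maps leaves isometrically to one another.

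In this paper we allow arbitrary metrics, and find that the answer depends on their transverse modulus of continuity $\omega$. Our main result is that {\em all $\R$-covered foliations with an $\omega$-continuous metric are harmonically simple if and only if $\omega$ satisfies Osgood's condition}
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
Thus the answer to the question of \cite{FFP} is yes for smooth foliations with a smooth, Lipschitz or log-Lipschitz metric. It is no in the generality in which it was asked, even for metrics that are H\"older of every exponent less than one. The counterexamples are ergodic $C^\infty$ foliated circle bundles over any compact hyperbolic surface, real analytic away from two compact leaves. So the example of \cite{FZ} has a counterpart in codimension one.

The positive half holds in a form that applies to every foliation of codimension one. Under \eqref{osgood}, a leaf on which a leafwise harmonic function is not constant must accumulate on two noncompact leaves with disjoint closures. If the foliation is transversely analytic, then for any metric such a leaf must accumulate on two exceptional minimal sets. These conditions are necessary; we do not claim that they are sufficient.

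The proofs draw on several known ideas. In \cite{FFP,Mat}, and for random walks in \cite{DKNP}, a harmonic function that is monotone on transversals is differentiated to produce a stationary measure. For a general metric there is no monotonicity, and we use instead an inequality for the monotone envelope of the function. Condition \eqref{osgood} is also the threshold for backward uniqueness of parabolic equations \cite{DP}, and we borrow from that subject the device of smoothing the coefficients at a variable scale. The counterexamples use a two-scale expansion of the kind familiar in homogenization \cite{BLP}.

The paper is organized as follows. Section 2 fixes notation and records two topological facts. Section 3 contains the positive results, first for metrics satisfying \eqref{osgood} and then for analytic foliations. In Section 4 we construct the examples of codimension one, followed by a variant of the example of \cite{FZ} that is analytic everywhere. The short last section is independent of the rest. It sharpens the chaos theorem of \cite{FZ} and answers the conjugacy question raised there.

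\section{Notation and preliminary facts}
The manifold $M$ is compact and connected, and its boundary, if any, is a union of leaves. Until Section \ref{codim2}, $\F$ has codimension one and its leaves have dimension $n$. Foliation charts are written $(z,t)$, with $z\in\R^n$ and $t\in\R$. The coordinate changes $(z'(z,t),t'(t))$ and the coefficients $g_{ij}(z,t)$ are continuous, and so are all their $z$-derivatives. No transverse regularity is assumed unless it is stated. We call $\F$ {\em transversely analytic} if the maps $t'(t)$ can be taken real analytic. A minimal set is {\em exceptional} if it is neither a compact leaf nor $M$. See \cite{CC} for background.

We use the strong maximum principle, Harnack's inequality and the interior estimates for harmonic functions \cite{GT}, with constants that are uniform in a chart. By these estimates, all $z$-derivatives of a leafwise harmonic function are continuous.

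The foliation is {\em $\R$-covered} if the leaf space of its lift to the universal cover of $M$ is a line or, when $M$ has boundary, an interval. Foliated circle and interval bundles are $\R$-covered. Unlike in \cite{FFP}, the term foliated bundle carries no assumption on the metric.

A {\em modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Let $K$ be a compact leaf. A neighborhood of $K$ has retractions $\pi$ onto $K$ with continuous leafwise derivatives of all orders, and near $K$ such a $\pi$ is a local diffeomorphism on leaves. A chart $(z,t)$ is {\em adapted} to $\pi$ if $t=0$ on $K$ and $z$ is a coordinate system of $K$ composed with $\pi$. We say that $g$ is {\em $\omega$-continuous at $K$} if, for some $\pi$, the leaf $K$ is covered by adapted charts in which
\begin{equation*}
|g_{ij}(z,t)-g_{ij}(z,t')|\leq C\omega(|t-t'|).
\end{equation*}
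If $\F$ is $C^\infty$ and $g$ has modulus of continuity $C\omega$ on $M$, this holds at every compact leaf. In the setting of \cite{FFP,Mat} it holds with left side zero.

Suppose that $f$ is leafwise harmonic and not constant on a leaf $L$. We write $Y_-$ and $Y_+$ for the subsets of $\overline L$ on which $f|_{\overline L}$ takes its minimum and its maximum. By the maximum principle they are nonempty, disjoint, closed and saturated, and they do not meet $L$.

The next two lemmas are of a standard kind.

\begin{lem}\label{side}
Let $\F$ be transversely oriented. If some leaf $L\neq K$ accumulates on the compact leaf $K$ from the positive side, then so does every leaf that passes close enough to $K$ on that side.
\end{lem}
\begin{pf}
Let $h_1,\dots,h_m$ be the holonomy maps of a symmetric generating set of $\pi_1(K)$, acting on a transversal $[0,a]$. A common fixed point close to $0$ lies on a compact leaf that bounds a thin saturated collar together with $K$. The leaf $L$ would lie in every such collar. So, for small $a$, there is no common fixed point in $(0,a]$. Then $\min_i h_i(t)<t$ on $(0,a]$, and the iterates of this continuous map tend to $0$.
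\end{pf}

\begin{lem}\label{rcov}
Let $\F$ be $\R$-covered. If the closure of a leaf contains two disjoint nonempty closed saturated sets, then both are unions of compact leaves.
\end{lem}
\begin{pf}
The group $\Gamma=\pi_1(M)$ acts on the leaf space of the universal cover. There the two sets correspond to disjoint closed invariant sets $Z_1,Z_2$ in the closure of an orbit $\Gamma x$. Call a component of the complement of $Z_1\cup Z_2$ {\em mixed} if it has one endpoint in each set. A compact set meets only finitely many mixed intervals, so their endpoints form a closed, discrete, invariant set $E$. It suffices to show that $Z_1\cup Z_2\subset E$.

This is clear if $x\in E$. Otherwise let $J$ be the component of the complement of $E$ that contains $x$. The set $\Gamma\overline J$ is closed, so it contains $Z_1\cup Z_2$. Hence $\overline J$ meets both sets, and therefore contains a mixed interval, which must be $J$. It follows that $Z_1\cup Z_2\subset\Gamma\,\partial J\subset E$.
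\end{pf}

\section{Harmonically simple foliations of codimension one}
This section is devoted to the following theorem.

\begin{theor}\label{positive}
Let $\F$ have codimension one, and let $f$ be leafwise harmonic and not constant on the leaf $L$.
\begin{enumerate}
\item If $g$ is $\omega$-continuous at every compact leaf and $\omega$ satisfies \eqref{osgood}, then each of $Y_-$ and $Y_+$ contains a noncompact leaf.
\item If $\F$ is transversely analytic and $g$ is arbitrary, then neither $Y_-$ nor $Y_+$ contains a compact leaf. Hence each contains an exceptional minimal set.
\end{enumerate}
\end{theor}

Together with Lemma \ref{rcov}, it gives two corollaries.

\begin{coro}\label{rcor}
An $\R$-covered foliation is harmonically simple if it is transversely analytic, or if its metric is $\omega$-continuous at every compact leaf for a modulus satisfying \eqref{osgood}.
\end{coro}

\begin{coro}
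A transversely analytic foliation of codimension one with at most one exceptional minimal set is harmonically simple for every metric.
\end{coro}

In proving the theorem we may pass to a double cover and assume that $\F$ is transversely oriented. It is enough to treat $Y_-$, and we put $u=f-\min_{\overline L}f$. If $K\subset Y_-$ is a compact leaf, we choose the orientation so that $L$ accumulates on $K$ from the positive side.

\subsection{Metrics with an Osgood modulus}
Suppose that $Y_-$ consists of compact leaves, and let $K$ be one of them. By Lemma \ref{side}, no other leaf of $Y_-$ passes near $K$ on the positive side. So part 1 of Theorem \ref{positive} follows from the next statement.

\begin{propo}\label{key}
Let $g$ be $\omega$-continuous at the compact leaf $K$, where $\omega$ satisfies \eqref{osgood}, and let $L$ accumulate on $K$ from the positive side. Then no leafwise harmonic function $u$ vanishes on $K$ and is positive at all points of $\overline L\setminus K$ near $K$ on that side.
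\end{propo}

Assume that $u$ is such a function. Choose finitely many adapted boxes $B\times[0,1]$ on the positive side of $K$, where $B=\{|z|\leq4\}$, such that the balls $|z|<1$ cover $K$. We take them so thin that $u>0$ on their intersection with $\overline L\setminus K$, and that the fibers of two boxes over a common point of $K$ are initial segments of one arc. We also arrange that the top plaque of each box lies in $L$. In a box, $\overline L$ has the form $B\times T$, with $T$ compact and $0,1\in T$. The symbols $\nabla$ and $\dv$ refer to the Euclidean metric in $z$. The letters $C,c$ denote positive constants that are independent of the parameters $s,\lambda,\phi,F$ introduced below.

In each box define the monotone envelope
\begin{equation*}
v(z,t)=\min\{u(z,t'):t'\in T,\ t'\geq t\},\qquad 0\leq t\leq1 .
\end{equation*}
Let $W_s$ be the set of points of $\overline L$ in the union of the boxes at which $u\leq s$. These compact sets shrink to $K$ as $s\to0$. We consider only $s>0$ so small that the part of $W_s$ over each $B$ lies in $B\times[0,1/2]$. Then $v_s=\min(v,s)$ does not depend on the box.

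A {\em contact point} is a point of $W_s$ at which $u=v$. The contact points form a closed set. For $z\in K$ and $0\leq\sigma\leq s$, let $\tau(z,\sigma)$ be the last point of $W_\sigma$ on the fiber over $z$. It is a contact point, and it does not depend on the box. Finally put
\begin{align*}
G(s)&=\max\{|\nabla u(x)|: x\in W_s \text{ is a contact point}\},\\
I(s)&=\sum_{\text{boxes}}\ \iint_{\{v<s\}}G(v(z,t))^2\,dz\,dt,
\end{align*}
where the maximum is also taken over all boxes. The function $G$ is nondecreasing, and $G(s)\to0$ as $s\to0$. Our aim is the inequality $G(s)^2\leq C\omega(I(s))$.

\begin{lem}\label{lip}
The function $v_s$ is $G(s)$-Lipschitz in $z$, and $G(s)>0$. If $(z,t)\in W_s$ is a contact point with $|z|\leq3$, then the first and second derivatives of $u(\cdot,t)$ are bounded by $CG(s)$ on the ball of radius $3$.
\end{lem}
\begin{pf}
The function $v(\cdot,t)$ is a minimum of uniformly Lipschitz functions. Suppose that it is differentiable at $z$, that $v(z,t)<s$, and that $t'$ realizes the minimum. Then $(z,t')$ is a contact point and $\nabla v(z,t)=\nabla u(z,t')$. This gives the Lipschitz bound.

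If $G(s)=0$, then $v_s$ is constant on plaques, so its level sets below $s$ are saturated. The leaf $L$ meets one of them at a positive level $\sigma$. Then $u\geq v=\sigma$ on all of $L$, which contradicts $K\subset\overline L$.

At a contact point $(z,t)$, the harmonic function $u(\cdot,t)-u(z,t)+8G(s)$ is nonnegative on $B$, because $u\geq v_s$. Its value at $z$ is $8G(s)$. Harnack's inequality and the interior estimates give the last assertion.
\end{pf}

For the next two lemmas fix a small $s$, write $G=G(s)$, and define $r>0$ by $\omega(r)=G^2$.

\begin{lem}\label{energy}
Let $\phi$ be a smooth concave function on $\R$ with $0\leq\phi'\leq1$ and $\phi'=0$ on $[s,\infty)$. Then
\begin{equation*}
\int_K\int_0^s\big(|\phi''(u)|\,|du|_g^2\big)(\tau(z,\sigma))\,\phi'(\sigma)\,d\sigma\,d\mathrm{vol}(z)\leq CG^2\Big(s+\frac{I(s)}r\Big).
\end{equation*}
\end{lem}
\begin{pf}
Take a smooth partition of unity on $K$ subordinate to the unit balls. We work first in one box, and call $\chi$ the corresponding function. Let $A=\sqrt{\det g}\,(g^{ij})$, so that $\dv(A\nabla u)=0$. Set $A(z,t)=A(z,1)$ for $t>1$, and let $\tilde A(z,t)$ be the mean of $A(z,\cdot)$ over $[t,t+r]$. Then $\tilde A$ is uniformly positive definite, and
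\begin{equation}\label{moll}
|\partial_t\tilde A|\leq CG^2/r,\qquad |A-\tilde A|\leq CG^2,\qquad|\nabla(A-\tilde A)|\leq CG .
\end{equation}
The third bound follows from the second by interpolation, since the second $z$-derivatives are bounded. Put $w=\phi(u)$ and $h=-\dv(\chi\tilde A\nabla w)$, and write $A[\xi]$ for $A\xi\cdot\xi$.

Let $F=\{0=t_0<\dots<t_m=1\}\subset T$. A subscript $i$ on $w$, $h$ or $\tilde A$ means evaluation at $t_i$. Put
\begin{equation*}
v^i(z)=\min_{j\geq i}u(z,t_j),\qquad p_i=\phi(v^i).
\end{equation*}
The functions $p_i$ are Lipschitz, $p_0$ and $p_m$ are constant, and $p_i=\min(w_i,p_{i+1})$. Hence at almost every $z$ either $\nabla p_{i+1}=\nabla p_i$ or $\nabla w_i=\nabla p_i$. Integrating by parts, using the convexity of $\tilde A_i[\cdot]$, and then summing by parts, we get
\begin{align}
\sum_{i<m}\int h_i\,(p_{i+1}-p_i)\,dz
&=\sum_{i<m}\int\chi\,\tilde A_i\nabla p_i\cdot(\nabla p_{i+1}-\nabla p_i)\,dz\notag\\
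&\leq\frac12\sum_{i<m}\int\chi\,\big(\tilde A_i[\nabla p_{i+1}]-\tilde A_i[\nabla p_i]\big)\,dz\notag\\
&=\frac12\sum_{i<m}\int\chi\,(\tilde A_i-\tilde A_{i+1})[\nabla p_{i+1}]\,dz\notag\\
&\leq\frac{CG^2}r\sum_{i<m}(t_{i+1}-t_i)\int|\nabla p_{i+1}|^2\,dz.\label{discrete}
\end{align}
Now let $F$ run through an increasing sequence whose union is dense in $T$ and contains the endpoints of all gaps of $T$.

Let $\tau_F(z,\sigma)$ be the last point of $\{z\}\times F$ at which $u\leq\sigma$. It equals $(z,t_i)$ when $v^i(z)\leq\sigma<v^{i+1}(z)$. So the left side of \eqref{discrete} is
\begin{equation*}
\int\!\!\int_0^s h(\tau_F(z,\sigma))\,\phi'(\sigma)\,d\sigma\,dz .
\end{equation*}
For $\sigma'<\sigma$ we have, in the order of the fiber,
\begin{equation*}
\tau(z,\sigma')\leq\liminf\tau_F(z,\sigma)\leq\limsup\tau_F(z,\sigma)\leq\tau(z,\sigma).
\end{equation*}
Thus $\tau_F(z,\sigma)\to\tau(z,\sigma)$ at every continuity point of the monotone function $\tau(z,\cdot)$, and we can pass to the limit by dominated convergence.

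On the right side, for $t_i<t\leq t_{i+1}$ and almost every $z$, we have $\nabla p_{i+1}(z)=\nabla w(z,t')$, where $t'$ minimizes $u(z,\cdot)$ over $F\cap[t,1]$. Every limit of these minimizers realizes the minimum that defines $v(z,t)$. So the upper limit of $|\nabla p_{i+1}(z)|$ is at most $G(v(z,t))$ if $v(z,t)<s$, and is zero otherwise. The integrands are bounded, and Fatou's lemma gives
\begin{equation}\label{onebox}
\int\!\!\int_0^s h(\tau(z,\sigma))\,\phi'(\sigma)\,d\sigma\,dz\leq CG^2I(s)/r .
\end{equation}

It remains to expand $h$:
\begin{equation*}
h=\chi\,|\phi''(u)|\,\tilde A[\nabla u]-\phi'(u)\,A\nabla\chi\cdot\nabla u+\phi'(u)\dv\big(\chi(A-\tilde A)\nabla u\big).
\end{equation*}
At contact points the last term is at most $CG^2$ in absolute value, by \eqref{moll} and Lemma \ref{lip}. So it contributes at most $CG^2s$ to the integral. For the middle term, note that
\begin{equation*}
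A\nabla\chi\cdot\nabla u\,dz=\langle d(\chi\circ\pi),du\rangle_g\,J\,d\mathrm{vol}(z),
\end{equation*}
where $J$ is the ratio of the leafwise volume to the volume pulled back from $K$. Neither $J$ nor $\tau(z,\sigma)$ depends on the box, and the functions $\chi$ add up to $1$. Hence the middle terms cancel when \eqref{onebox} is summed over the boxes. The first terms give the lemma.
\end{pf}

\begin{lem}\label{coercive}
There is $c_0>0$, independent of $s$, such that $s+I(s)/r\geq c_0$.
\end{lem}
\begin{pf}
Let $0<\lambda<1/2$ and suppose that $s+I(s)/r\leq\lambda^{n+2}$. We claim that in every box, for $t\in T$ and $|y|,|y'|\leq2$,
\begin{equation}\label{step}
v_s(y',t)\leq v_s(y,t)+CG\,(\lambda+|y-y'|^2).
\end{equation}
Put $\sigma_0=v_s(y,t)$. The claim is obvious if $\sigma_0+4\lambda G\geq s$. Otherwise we can choose $\phi$ as in Lemma \ref{energy} with
\begin{equation*}
\phi'\geq\frac1{10}\quad\text{and}\quad|\phi''|\geq\frac1{10\lambda G}\qquad\text{on }[\sigma_0-\lambda G,\ \sigma_0+2\lambda G].
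\end{equation*}
Consider the pairs $(z,\sigma)$ with $|z-y|\leq\lambda$ and $\sigma_0+\lambda G\leq\sigma\leq\sigma_0+2\lambda G$, and write $\tau(z,\sigma)=(z,t')$. By Lemma \ref{lip}, $|v(z,t)-\sigma_0|\leq\lambda G$. Therefore
\begin{equation*}
t'\geq t\qquad\text{and}\qquad\sigma_0-\lambda G\leq u(z,t')\leq\sigma_0+2\lambda G .
\end{equation*}
These pairs fill a set of measure $c\lambda^{n+1}G$. So Lemma \ref{energy} provides one of them with $|\nabla u(z,t')|\leq C\lambda G$. By Taylor's formula and Lemma \ref{lip},
\begin{equation*}
v_s(y',t)\leq u(y',t')\leq\sigma_0+2\lambda G+C\lambda G|y'-z|+CG|y'-z|^2,
\end{equation*}
which proves \eqref{step}.

By the definition of $G$, some box contains a contact point $(z_0,t_0)\in W_s$ with $|z_0|\leq1$ and $|\nabla u(z_0,t_0)|\geq cG$. Move from $z_0$ a small fixed distance against this gradient. By Lemma \ref{lip} we reach a point $z_1$, with $|z_1-z_0|\leq1$, such that
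\begin{equation*}
v_s(z_1,t_0)\leq u(z_1,t_0)\leq v_s(z_0,t_0)-c_1G,
\end{equation*}
where $c_1>0$ is a constant. Divide the segment from $z_1$ to $z_0$ into $k$ equal parts and apply \eqref{step} to each. We obtain $c_1\leq C(k\lambda+1/k)$. This is false if $k$ is a large constant and $\lambda=k^{-2}$. So we may take $c_0=k^{-2(n+2)}$.
\end{pf}

\noindent{\it Proof of Proposition \ref{key}.}
By Lemma \ref{coercive}, $r\leq CI(s)$ for all $s$ up to some $s_1>0$. Since $\omega$ is concave,
\begin{equation*}
0<G(s)^2=\omega(r)\leq C\omega(I(s)),\qquad0<s\leq s_1 .
\end{equation*}
Let $\ell$ be the image under $v$ of the measure $dz\,dt$, summed over the boxes. It is finite and has no atom at $0$. Put $d\mu=G(s)^2d\ell(s)$ on $(0,s_1)$, so that $I(s)=\mu((0,s))$. Then
\begin{equation*}
\int_{(0,s_1)}\frac{d\mu(s)}{\omega(I(s))}\leq C\ell((0,s_1))<\infty .
\end{equation*}
The function $q(x)=\inf\{s:\mu((0,s])\geq x\}$ carries Lebesgue measure on $(0,I(s_1))$ to $\mu$, and $I(q(x))\leq x$. So the integral is at least $\int_0^{I(s_1)}dx/\omega(x)$. As $I(s_1)>0$, this contradicts \eqref{osgood}.
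\hfill$\square$

\subsection{Analytic foliations}
Here no transverse regularity of $g$ is used. Let $K$ be a compact leaf, and suppose that the transverse coordinate changes are $C^\infty$. The adapted charts then define a smooth structure near $K$. The positive side of $K$ becomes $K\times[0,a]$, and $\F$ is given by $dt=\Omega_t$, where $\Omega_t$ is a smooth family of $1$-forms on $K$ with $\Omega_0=0$.

We say that $K$ is {\em flat} if all its holonomy maps on this side are infinitely tangent to the identity. If $K$ is not flat, we can arrange that
\begin{equation}\label{normal}
\Omega_t=t^{k+1}\beta+O(t^{k+2}),\qquad k\geq0,\quad\beta\text{ closed and not exact}.
\end{equation}
Indeed, the leading coefficient $\beta$ is closed by integrability. If $\beta=d\varphi$, we raise the order of vanishing by replacing $t$ with $te^{-\varphi}$ when $k=0$, and with $t-\varphi t^{k+1}$ when $k\geq1$. This process stops because $K$ is not flat.

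\begin{propo}\label{nonflat}
If $K$ is not flat, then no leafwise harmonic function $u$ vanishes on $K$ and is positive on $K\times(0,a]$.
\end{propo}
\begin{pf}
Let $D$ be the leafwise differential and $\dv_0$ the leafwise divergence for the volume pulled back from $K$. Let $dm=t^{-k-1}dt\,d\mathrm{vol}$. In foliation charts, the density of $m$ has leafwise logarithmic derivative
\begin{equation*}
\theta=t^{k+1}\partial_t(t^{-k-1}\Omega_t)=O(t^{k+1}).
\end{equation*}
So for every continuous, leafwise Lipschitz tangent field $Z$ with compact support in $K\times(0,a)$,
\begin{equation}\label{stokes}
\int(\dv_0Z+\theta(Z))\,dm=0 .
\end{equation}
We may decrease $a$ freely. The constants below do not depend on it.

We first prove a Hardy inequality. Since $\beta$ is not exact, there is a divergence-free field $V$ on $K$ for which $\beta(V)$ has mean $1$: take a multiple of the dual of the harmonic representative of $\beta$. Choose $W$ with $\dv W=1-\beta(V)$, and $\nu\in(0,1)$ with $\nu|\beta(W)|\leq1/2$. Lift $V$ and $W$ to the leaves, and put $j=k+\nu$ and $Z=t^jV+jt^{j+k}W$. For small $t$,
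\begin{equation*}
\dv_0Z+\theta(Z)=jt^{j+k}\big(1+(j+k)t^k\beta(W)+O(t)\big)\geq ct^{j+k}.
\end{equation*}
Apply \eqref{stokes} to $\psi^2Z$, for a compactly supported, continuous, leafwise Lipschitz function $\psi$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
\int\psi^2t^{2k+\nu}\,dm\leq C\int|D\psi|^2\,dm .
\end{equation}

Suppose that $u$ exists. Choose $s>0$ smaller than the minimum of $u$ on $K\times\{a\}$, and let $w=\max(s-u,0)$. Let $\zeta(t)$ be a Lipschitz function vanishing near $0$, and put $\psi=\zeta w$. The equation for $u$ reads $\dv_0(A\,Du)=0$, with $A$ symmetric, bounded and uniformly positive. Applying \eqref{stokes} to $\zeta^2wA\,Du$, we find
\begin{equation*}
\int\big(A[D\psi]-w^2A[D\zeta]\big)\,dm\leq C\int|\psi|\,|\theta|\,\big(|D\psi|+w|D\zeta|\big)\,dm,
\end{equation*}
and hence
\begin{equation*}
\int|D\psi|^2dm\leq C\int w^2|D\zeta|^2dm+C\int\psi^2|\theta|^2dm .
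\end{equation*}
Since $|\theta|^2\leq Ca\,t^{2k+\nu}$, the last term is absorbed by \eqref{hardy} when $a$ is small. As $|D\zeta|\leq C|\zeta'|t^{k+1}$, we conclude that
\begin{equation*}
\int\zeta^2w^2t^{2k+\nu}\,dm\leq Cs^2\int_0^a\zeta'(t)^2\,t\,dt .
\end{equation*}
Let $\zeta$ rise from $0$ to $1$ on $[\delta^2,\delta]$, linearly in $\log t$, and let $\delta\to0$. The right side tends to $0$, so $w=0$. But $w$ is continuous and equals $s$ on $K$.
\end{pf}

Now let $\F$ be transversely analytic, and let $H$ be the holonomy group of $K$ on the positive side. A nontrivial element of $H$ is not infinitely tangent to the identity, and has no fixed points near $0$ other than $0$. The following lemma is a known fact that goes back to Hector; compare \cite{Nak}. We include a proof.

\begin{lem}\label{dense}
If $H$ is not cyclic, every closed saturated set that accumulates on $K$ from the positive side contains a collar of $K$ on that side.
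\end{lem}
\begin{pf}
Use \eqref{normal}, and measure lengths on a fiber with $t^{-k-1}dt$. The periods of $\beta$ define a nonzero homomorphism $\mathrm{per}:H\to\R$. An element $h$ moves points near $0$ by a distance $|\mathrm{per}(h)|+o(1)$, and it multiplies lengths at $t$ by $1+O(t^{k+1})$. Choose $h$ and $a$ with $t-h(t)\geq ct^{k+1}$ on $[0,a]$. Then $\sum_i h^i(a)^{k+1}<\infty$.

If the set contains no collar, its trace on the fiber has a gap $J\subset(0,a)$ with both endpoints in the set. The intervals $h^i(J)$ are gaps, and their lengths are bounded below. Since $H$ is not cyclic, $\mathrm{per}$ has a nontrivial kernel or a dense image. So there is $h_1\neq1$ with $|\mathrm{per}(h_1)|$ smaller than that lower bound. For large $i$, the map $h_1$ sends an endpoint of $h^i(J)$ into $h^i(J)$, which is impossible.
\end{pf}

\noindent{\it Proof of part 2 of Theorem \ref{positive}.}
Suppose that $K\subset Y_-$ is a compact leaf. The group $H$ is nontrivial, because $L$ accumulates on $K$. So $K$ is not flat.

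If $H$ is not cyclic, then $\overline L$ contains a collar of $K$, by Lemma \ref{dense}. The set $Y_-$ contains none, since it misses $L$. By the same lemma, $Y_-$ does not accumulate on $K$ from the positive side. Thus $u>0$ on some $K\times(0,a]$, contrary to Proposition \ref{nonflat}.

If $H$ is cyclic, then $L$ contains a connected end $P$, with compact boundary, that spirals onto $K$. It is bi-Lipschitz to half of an infinite cyclic cover of $K$, so it has linear volume growth. On $P$ the function $u$ is positive and tends to $0$ at infinity. Take $0<s<\min_{\partial P}u$ and $w=\max(s-u,0)$. For compactly supported $\zeta$, harmonicity gives $\int_P|d(\zeta w)|^2=\int_Pw^2|d\zeta|^2$. By linear growth we can let $\zeta$ exhaust $P$ with the right side tending to $0$. So $w$ is constant. But $w$ vanishes on $\partial P$ and tends to $s$ at infinity.
\hfill$\square$

\section{Harmonically nonsimple foliated bundles}
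Throughout this section, $S=\D/\Gamma$ is a compact Riemann surface of genus at least $2$, and $g_0$ is its hyperbolic metric.

\subsection{Examples of codimension one}
\begin{theor}\label{example}
Let $\omega$ be a modulus that does not satisfy \eqref{osgood}. There are a $C^\infty$ foliated circle bundle $(M,\F)$ over $S$ and a leafwise metric $g$ such that:
\begin{enumerate}
\item $\F$ has exactly two compact leaves $S_1,S_2$, both homeomorphic to $S$, and is real analytic on their complement;
\item $\F$ is ergodic for the Lebesgue measure class;
\item $g$ has modulus of continuity $C\omega$ on $M$, is $C^\infty$ outside $S_1\cup S_2$, and has leafwise curvature as close to $-1$ as desired;
\item some leafwise harmonic function is nonconstant on every leaf other than $S_1$ and $S_2$.
\end{enumerate}
\end{theor}

For instance, $\omega(r)$ may equal $r\log^2(1/r)$ near $0$. The metric is then H\"older of every exponent less than one. Combining the theorem with Corollary \ref{rcor}, we obtain the result announced in the introduction.

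\begin{coro}
For a modulus $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega$ satisfies \eqref{osgood};
\item every $\R$-covered foliation is harmonically simple for every metric that is $\omega$-continuous at the compact leaves;
\item every $C^\infty$ foliated circle bundle over $S$ is harmonically simple for every metric with modulus of continuity $C\omega$.
\end{enumerate}
\end{coro}

We first construct a foliated interval bundle. The slope of the leaves and the metric will oscillate in the transverse direction, a quarter of a period out of phase. This pushes leafwise Brownian motion towards the boundary.

We begin with the transverse coordinate. The function $a(x)=e^{-|x|}/\omega(e^{-|x|})$ is integrable on $\R$, because \eqref{osgood} fails. Since $\omega$ is concave and increasing, $a$ is nonincreasing in $|x|$ and $\log a$ is $1$-Lipschitz. Choose an even Lipschitz function, at least $1$, that tends to infinity so slowly that its product with $a$ is integrable. Convolving it with a Gaussian, we get an even analytic function $\kappa\geq1$, with bounded derivatives of every positive order, such that
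\begin{equation*}
\kappa(x)\to\infty\ \text{ as }|x|\to\infty,\qquad\int\kappa a\,dx<\infty .
\end{equation*}
Let $\varrho$ be the convolution of $\kappa a$ with a Gaussian, normalized to have integral $1$. It is analytic, and bounded together with each derivative. Since $\log(\kappa a)$ is Lipschitz,
\begin{equation}\label{rho}
\varrho\geq c\,\kappa a\geq c'e^{-|x|}.
\end{equation}
We identify $\R$ with $(0,1)$ by $t=\int_{-\infty}^x\varrho$. Put
\begin{equation*}
\Lambda(x)=\int_0^x\kappa(y)\tanh y\,dy,\qquad\text{so that }\Lambda(x)/|x|\to\infty .
\end{equation*}
Call a smooth function or form on $S\times\R$ {\em moderate} if it and each of its derivatives grow at most exponentially in $|x|$. By \eqref{rho}, $\partial_t=\varrho^{-1}\partial_x$ preserves this class. Hence, for $c>0$, the product of $e^{-c\Lambda}$ with a moderate function extends smoothly to $S\times[0,1]$ and vanishes to infinite order on the boundary.

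Next we define the metric. Choose two disjoint annuli in $S$ with homologically independent cores. Let $\alpha_1,\alpha_2$ be closed $1$-forms supported in them, each with integral $1$ across its annulus. Let $\eta_i=\alpha_i+d\varphi_i$ be the harmonic representatives. By Poincar\'e duality there is a closed form $\gamma$ with
\begin{equation*}
\int_S\alpha_1\wedge\gamma=0,\qquad\int_S\alpha_2\wedge\gamma=1,
\end{equation*}
and we may assume that $\gamma$ vanishes near the zeros of $\eta_1$. For real parameters $b,\delta$ put
\begin{equation*}
\alpha=\alpha_1+b\alpha_2,\qquad\varphi=\varphi_1+b\varphi_2,\qquad\eta=\alpha+d\varphi .
\end{equation*}
If $|b|,|\delta|\leq b_0$, with $b_0>0$ small, then $\eta$ has no zero on the support of $\gamma$, and
\begin{equation*}
g_{b,\delta}=|\eta|_{g_0}^{-2}\big(\eta^2+(*_0\eta+\delta\gamma)^2\big)
\end{equation*}
is a metric there. It extends smoothly by $g_0$ to $S$, and $g_{b,0}=g_0$. Its Hodge star satisfies $*\eta=*_0\eta+\delta\gamma$, so $\eta$ is still harmonic. Moreover
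\begin{equation*}
Q:=\int_S\alpha\wedge*\eta=\int_S\eta\wedge*_0\eta+b\delta
\end{equation*}
lies between two positive constants. We now let the parameters depend on $x$:
\begin{equation*}
b=b_0\sin(\cosh x),\qquad\delta=-\delta_0\,\frac{\kappa(x)}{\cosh x}\cos(\cosh x),
\end{equation*}
where $\delta_0>0$ is so small that $|\delta|\leq b_0$. Primes denote $d/dx$. Differentiating, we obtain
\begin{equation}\label{flux}
\int_S\alpha\wedge\partial_x(*\eta)=\tfrac12Q'+QR,\qquad R=\frac{b\delta'-b'\delta}{2Q},
\end{equation}
and
\begin{equation*}
b\delta'-b'\delta=b_0\delta_0\,\kappa\tanh x+O(\kappa e^{-|x|}).
\end{equation*}
The error term is integrable. So there is $c_1>0$ such that
\begin{equation}\label{drift}
\int_0^xR\geq2c_1\Lambda(x)-C\qquad\text{for all }x\in\R .
\end{equation}

Finally put $\epsilon=\epsilon_0e^{-c_1\Lambda}$, with $0<\epsilon_0\leq1$ to be chosen, and consider the equation
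\begin{equation*}
dx=\epsilon\,\alpha=\epsilon(x)\alpha_1+\epsilon(x)b(x)\alpha_2 .
\end{equation*}
It is integrable, because $\alpha_1$ and $\alpha_2$ are closed and have disjoint supports. In the coordinate $t$ it defines a $C^\infty$ foliation of $N=S\times[0,1]$. The holonomy group is generated by the time-one maps $h_1,h_2$ of $\epsilon\partial_x$ and $\epsilon b\partial_x$. These are analytic on $(0,1)$ and infinitely tangent to the identity at the endpoints. As $h_1$ has no interior fixed point, every interior leaf accumulates on both boundary leaves. At a point $(z,x)$, give the leaf the metric $g_{b(x),\delta(x)}$ lifted by the projection to $S$. On the boundary leaves use $g_0$. Call this metric $g$.

\begin{lem}\label{modulus}
The metric $g$ is continuous on $N$ with all its leafwise derivatives, and has modulus of continuity $C\omega$. Its curvature is close to $-1$ if $\delta_0$, and then $\epsilon_0$, are small.
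\end{lem}
\begin{pf}
The difference $g-g_0$ is $\delta$ times a smooth function of $(z,b,\delta)$. By \eqref{rho}, and because $\kappa a$ is bounded,
\begin{equation*}
|g-g_0|\leq C\kappa e^{-|x|}\leq C\omega(e^{-|x|}),\qquad|\partial_tg|\leq C\kappa/\varrho\leq C/a(x).
\end{equation*}
Let $0<r\leq1$. On the interval where $e^{-|x|}\geq r$, we have $|\partial_tg|\leq C\omega(r)/r$. Where $e^{-|x|}\leq r$, we have $|g-g_0|\leq C\omega(r)$. Hence $g$ changes by at most $C\omega(r)$ when $t$ changes by $r$.

Leafwise derivatives have the form $\partial_z+\epsilon\alpha(\partial_z)\partial_x$. So each leafwise derivative of $g-g_0$ is $O(|\delta|)$ plus $\epsilon$ times a moderate term. This gives the other assertions.
\end{pf}

\begin{lem}\label{ergodic}
The group generated by $h_1$ and $h_2$ acts ergodically on $(0,1)$.
\end{lem}
\begin{pf}
In the coordinate $y=\int_0^xdx/\epsilon$, we have $h_1(y)=y+1$, and $h_2$ is the time-one map of $b\,\partial_y$. As $y\to\infty$, the derivative $db/dy=\epsilon b'$ tends to $0$, while $b$ takes each value $c\in[-b_0,b_0]$ infinitely often. So for each such $c$ there are integers $n_j$ for which $h_1^{-n_j}h_2h_1^{n_j}$ tends to $y\mapsto y+c$ in the $C^1$ topology on compact sets. An invariant measurable set is therefore invariant, up to null sets, under all translations.
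\end{pf}

\begin{lem}\label{barriers}
For small $\epsilon_0$ there are continuous functions $u_+,u_-$ on $N$, equal to $0$ at $t=0$ and to $1$ at $t=1$, that are smooth and satisfy $\Delta u_+<0<\Delta u_-$ in the interior.
\end{lem}
\begin{pf}
For either choice of sign, define $U(x)$ by
\begin{equation*}
U'=c_\pm\,Q^{-1/2}\exp\Big(c_1\Lambda-\int_0^xR\mp x\Big),\qquad U(-\infty)=0,\quad U(+\infty)=1 .
\end{equation*}
This is possible for a suitable $c_\pm>0$, because \eqref{drift} gives $U'\leq Ce^{-c_1\Lambda+|x|}$. Put $p=\epsilon U'$. The functions $p'/p$ and $\epsilon'/\epsilon$ are moderate and independent of $\epsilon_0$. Since $(\log(pQ^{1/2}))'=-R\mp1$, formula \eqref{flux} yields
\begin{equation}\label{mean}
\int_Sp^{-1}\alpha\wedge\partial_x(p*\eta)=\mp Q .
\end{equation}

We look for $u_\pm$ in the form
\begin{equation*}
u=U+p\varphi+\epsilon p\psi,
\end{equation*}
with $\psi$ moderate and independent of $\epsilon_0$. The leafwise differential is $D=d+\epsilon\alpha\wedge\partial_x$, where $d$ acts on $S$. With $\xi=p^{-1}\partial_x(p\varphi)\,\alpha$, we have
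\begin{equation*}
Du=p\eta+\epsilon p(\xi+d\psi)+\epsilon\,\partial_x(\epsilon p\psi)\,\alpha .
\end{equation*}
Since $d*\eta=0$, it follows that
\begin{equation*}
D*Du=\epsilon p\,\big[\,p^{-1}\alpha\wedge\partial_x(p*\eta)+d*\xi+d*d\psi\,\big]+\epsilon^2p\,E,
\end{equation*}
where $E$ is a moderate $2$-form, with bounds that are uniform in $\epsilon_0\leq1$.

Let $\Omega$ be a fixed area form on $S$ of mass $1$. By \eqref{mean}, for each $x$ there is a unique $\psi(\cdot,x)$ of $\Omega$-mean zero that makes the bracket equal to $\mp Q\Omega$. The inverse of $d*d$ depends smoothly on $(b,\delta)$, which ranges over a compact set, and the data of the equation are moderate. So $\psi$ is moderate, and it does not depend on $\epsilon_0$. We arrive at
\begin{equation*}
D*Du=\epsilon p\,(\mp Q\Omega+\epsilon E).
\end{equation*}
The form $e^{-c_1\Lambda}E$ is bounded, so for small $\epsilon_0$ the right side has the sign $\mp$ everywhere. Finally, $u-U\to0$ uniformly as $|x|\to\infty$.
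\end{pf}

\begin{lem}\label{solution}
There is a leafwise harmonic function $f$ on $N$ with $u_-\leq f\leq u_+$.
\end{lem}
\begin{pf}
The function $u_--u_+$ has no interior maximum, so $u_-\leq u_+$. Lift to the universal cover $\D\times[0,1]$, in coordinates in which the leaves are horizontal. Let $\mathcal H_t$ be the set of harmonic functions on the leaf $\D\times\{t\}$ that lie between $u_-$ and $u_+$. It is nonempty by Perron's method. By the interior estimates, the set of pairs $(t,h)$ with $h\in\mathcal H_t$ is compact for locally uniform convergence. Hence the function
\begin{equation*}
o(z,t)=\max\{h(z)-\tilde h(z):h,\tilde h\in\mathcal H_t\}
\end{equation*}
is upper semicontinuous. It is $\Gamma$-invariant, so it attains a maximum $o_*$.

For a pair $h,\tilde h$ realizing $o_*$, the strong maximum principle gives $h-\tilde h\equiv o_*$. But $h-\tilde h\leq u_+-u_-$, and the right side has infimum $0$ on every leaf. So $o_*=0$, and each $\mathcal H_t$ has exactly one element. By uniqueness and compactness, these elements form a $\Gamma$-invariant continuous function.
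\end{pf}

\noindent{\it Proof of Theorem \ref{example}.}
The function $f$ takes the values $0$ and $1$ on the two boundary leaves, so it is nonconstant on every interior leaf. It remains to close up the bundle without losing ergodicity.

Extend the holonomy action of $\Gamma$ from $[0,1]$ to the circle $\R/2\Z$ so that it commutes with $\iota(t)=-t$. The extension is $C^\infty$, because the holonomy is infinitely tangent to the identity at $0$ and $1$. Multiply it by a homomorphism $\Gamma\to\{1,\iota\}$ that is nontrivial on the core of the first annulus. That core had trivial holonomy, so the new action contains $\iota$. By Lemma \ref{ergodic} it is ergodic. Let $(M,\F)$ be its suspension. Folding the circle onto $[0,1]$ defines a Lipschitz map $M\to N$ that is a covering on each leaf. The pullbacks of $g$ and $f$ have the required properties.
\hfill$\square$\\

We have shown only that $f$ is continuous in the transverse direction. By Corollary \ref{rcor}, the metric in such an example cannot be pulled back from $S$, and the foliation cannot be analytic everywhere. By Proposition \ref{nonflat}, the flatness of the compact leaves in the construction is also unavoidable.

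\subsection{An analytic example of codimension two}\label{codim2}
The example of \cite{FZ} is built on the space of arcs of a circle, and its two singular leaves come from collapsing the boundary of that space. They can be avoided by passing to a double cover and closing the boundary with cross-caps. By Corollary \ref{rcor}, the codimension in the next theorem is the least possible.

\begin{theor}
There is a real analytic, ergodic foliated bundle over $S$, with fiber the Klein bottle and metric pulled back from $g_0$, that carries a real analytic leafwise harmonic function which is nonconstant on almost every leaf.
\end{theor}
\begin{pf}
View $S$ as a quotient of the upper half-plane $\mathbb H$. As is well known, the surface group $\Gamma$ lifts to a lattice in $SL(2,\R)$. Let $Y$ be the set of triples $(\xi,\eta,s)$, with $\xi,\eta\in\R^2\setminus\{0\}$ and $s^2=\det(\xi,\eta)$, modulo
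\begin{equation*}
(\xi,\eta,s)\sim(\lambda\xi,\mu\eta,\sqrt{\lambda\mu}\,s),\qquad\lambda,\mu>0 .
\end{equation*}
Taking $\xi$ and $\eta$ to be unit vectors, with angle $\vartheta$ from $\xi$ to $\eta$, identifies $Y$ with the product of a circle and the closed analytic curve $s^2=\sin\vartheta$. The group $SL(2,\R)$ acts analytically on $Y$ through $\xi$ and $\eta$. It commutes with the free involution $(\xi,\eta,s)\mapsto(-\xi,-\eta,-s)$, whose quotient $X$ is a Klein bottle.

The set $s\neq0$ in $X$ has full measure and is a single orbit, with stabilizer the positive diagonal group. By Moore's theorem \cite{Moore}, a closed noncompact subgroup of $SL(2,\R)$ acts ergodically on the quotient by a lattice. By duality, $\Gamma$ acts ergodically on $X$.

For $z\in\mathbb H$ let $\ell_z(\xi)=\xi_1-z\xi_2$. If $h\in SL(2,\R)$ has bottom row $(c,d)$, then $\ell_{hz}(h\xi)=\ell_z(\xi)/(cz+d)$. Also
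\begin{equation*}
\operatorname{Im}\big(\ell_z(\xi)\overline{\ell_z(\eta)}\big)=\operatorname{Im}(z)\det(\xi,\eta)\geq0 .
\end{equation*}
Therefore $f=\arg\big(\ell_z(\xi)/\ell_z(\eta)\big)\in[0,\pi]$ is a well defined, real analytic, $SL(2,\R)$-invariant function on $\mathbb H\times X$. It is harmonic in $z$, and nonconstant in $z$ when $s\neq0$. It descends to $(\mathbb H\times X)/\Gamma$.
\end{pf}

\section{Dynamics on $\text{Har}(\D)$}
Let $\text{Har}(\D)$ be the compact space of complex harmonic functions on $\D$ bounded by $1$. It is shown in \cite{FZ} that hyperbolic and parabolic elements of $PSL(2,\R)$ act chaotically on it, and it is asked there whether the two kinds can be topologically conjugate. The following elementary observation shows that they always are, and it contains the chaos theorem. Let $\mathcal Q$ be the unit ball of $L^\infty([0,1])$ with the weak* topology.

\begin{propo}
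The action on $\text{\rm Har}(\D)$ of any hyperbolic or parabolic element $\gamma$ is conjugate, by an affine homeomorphism, to the full shift on $\mathcal Q^{\Z}$.
\end{propo}
\begin{pf}
Boundary values identify $\text{Har}(\D)$ with the weak* unit ball of $L^\infty(\R)$, and we may assume that $\gamma$ acts on $\R$ by a dilation or a translation. Up to a null set, it has a fundamental domain made of at most two bounded intervals. Identify this domain $F$ with $[0,1]$ by a piecewise affine map. Then $f\mapsto(f\circ\gamma^{-j}|_F)_{j\in\Z}$ is a continuous affine bijection between compact Hausdorff spaces, and it carries $\gamma$ to the shift.
\end{pf}

\end{document}
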